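\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\renewcommand\P{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\vrho{\varrho}
\newcommand\vphi{\varphi}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of localization for the Poisson Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the localization theorems of Germinet, Hislop and Klein for the Poisson Hamiltonian. It works in every dimension, at low energies or at high density, and yields exponential and dynamical localization and finite multiplicity. Resonances are controlled by moving the impurities that lie in classically forbidden regions. The resulting probability bounds are strong enough for an energy-interval multiscale analysis, so free sites, Sperner's lemma and energy elimination are not needed.

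\medskip\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte des th\'eor\`emes de localisation de Germinet, Hislop et Klein pour le hamiltonien de Poisson. Les r\'esonances sont contr\^ol\'ees en d\'epla\c cant les impuret\'es situ\'ees dans les r\'egions classiquement interdites, ce qui permet une analyse multi-\'echelle sur un intervalle d'\'energies.
\end{abstract}

\section{Results}

Let $X$ be a Poisson process of density $\vrho>0$ on $\R^d$, $d\ge1$. We study the Poisson Hamiltonian
\begin{equation}
H_X=-\Delta+V_X\quad\text{on }\mathrm L^2(\R^d),\qquad V_X(x)=\sum_{\zeta\in X}u(x-\zeta).
\end{equation}
As in \cite{GHK1}, $u$ is a compactly supported $C^1$ function, normalized so that $0\le u\le u(0)=1$. The almost sure spectrum of $H_X$ is $[0,\infty[$.

We write $\chi_B$ for the indicator of a set $B$, and $\chi_x$ for that of the unit cube with center $x$. Let $\scal x=(1+|x|^2)^{1/2}$, fix $\nu>\frac d2$, and let $T$ be multiplication by $\scal x^\nu$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$. The next two theorems are due to Germinet, Hislop and Klein \cite{GHK1,GHK2}, apart from a sharper form of \eqref{SUDEC}.

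\begin{theorem}\label{thm1}
For every $\vrho>0$ there are $E_0>0$ and $m>0$ such that, almost surely, the spectrum of $H_X$ in $[0,E_0]$ is pure point, and each eigenfunction $\phi$ with eigenvalue in $[0,E_0]$ satisfies
\begin{equation}\label{expdecay}
\|\chi_x\phi\|\le C_{X,\phi}\,e^{-m|x|},\qquad x\in\R^d.
\end{equation}
Any two eigenfunctions $\psi,\phi$, equal or not, with a common eigenvalue in $[0,E_0]$ satisfy
\begin{equation}\label{SUDEC}
\|\chi_x\psi\|\,\|\chi_y\phi\|\le C_X\|T^{-1}\psi\|\,\|T^{-1}\phi\|\,e^{|y|}e^{-m|x-y|},\qquad x,y\in\Z^d.
\end{equation}
All eigenvalues in $[0,E_0]$ have finite multiplicity, and for every $p>0$
\begin{equation}\label{dynloc}
\sup_{t\in\R}\|\scal x^pe^{-itH_X}\chi_{[0,E_0]}(H_X)\chi_0\|_2^2<\infty .
\end{equation}
\end{theorem}

In \cite{GHK1} the last two factors in \eqref{SUDEC} are $e^{\scal y^\tau}e^{-|x-y|^s}$, for some $\tau>1$ and $s\in\,]0,1[$. That estimate follows from \eqref{SUDEC} for all such $\tau$ and $s$. One may also prescribe the interval and increase the density.

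\begin{theorem}\label{thm2}
For every $E_0>0$ there is $\vrho_0$ such that all the conclusions of Theorem~\ref{thm1} are valid in $[0,E_0]$ whenever $\vrho>\vrho_0$.
\end{theorem}

Localization for $d=1$ goes back to Stolz \cite{St}. The proof in general dimension, outlined in \cite{GHK1} and carried out in \cite{GHK2} (see also \cite{GK2}), adapts the work of Bourgain and Kenig \cite{BK} on Bernoulli potentials. It discretizes the Poisson configurations, carries free sites through all scales, and bounds resonances by Sperner's lemma. The probability estimates obtained in this way are weak. For that reason the induction requires a unique continuation bound $\exp(-r^\theta)$ with $\theta<(1+\sqrt3)/2$, it treats one energy at a time, and two further energy reductions are needed to reach localization. Recent work on lattice Bernoulli models \cite{DS,LLZ} also relies on free sites and Sperner-type bounds.

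We use instead the fact that the positions of the impurities are continuous variables. The new ingredient is a Wegner estimate with stretched exponential probability, Proposition~\ref{wegner}, which makes all of the above steps unnecessary. Any exponent $\theta$ would now do, and we prove the little unique continuation that we need. Beyond textbook analysis and probability, the only result we quote is the existence of generalized eigenfunctions. We do use that $u$ is $C^1$, as assumed in \cite{GHK1}; the method of \cite{GHK2} also covers discontinuous $u$.

Several ideas are borrowed. Proving the Wegner estimate within the induction, with the help of unique continuation, comes from \cite{BK}. Impurities are moved to obtain a Wegner estimate for the displacement model in \cite{KLNS}, and the Laplacian of an eigenvalue in the position of an impurity is used in \cite{BLS}. Covering approximate null vectors by a net is familiar from random matrix theory \cite{RV}. The dimension of a family of solutions is played against the number of random variables in \cite{DS,LLZ}, there to prove unique continuation. The Carleman inequality \eqref{carleman} is classical, cf.\ \cite{ABG}. The two-box induction is that of \cite{FMSS,vDK}, and the passage from \eqref{SUDEC} to finite multiplicity and \eqref{dynloc} follows \cite{GK1,GHK1}.

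Section~\ref{ideas} explains the argument and fixes notation. The initial estimate, the Wegner estimate and the multiscale analysis occupy Sections~\ref{init}--\ref{secmsa}, and the theorems are proved in Section~\ref{end}.

\section{The main ideas}\label{ideas}

Let $\psi$ be a real eigenfunction. An impurity at $y$ contributes $F(y)=\int u(x-y)\psi(x)^2dx$ to its energy. The gradient of $F$ has no sign. But where the other impurities make the potential larger than the energy, $\psi^2$ is subharmonic, so $F$ is strictly convex in some coordinate direction. The change in $\psi$ caused by the motion could cancel this convexity. We show that only finitely many linear functionals of $\psi$ can be responsible for such a cancellation, and that they are at most half as numerous as the impurities we move. We fix the values of these functionals up to an error $\delta$. The resonant positions of $n$ impurities then lie either in a ball of radius about $\delta$, or in a set that is very thin along coordinate lines. The volume $\delta^n$ of the ball beats the number $\delta^{-n/2}$ of choices.

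Fix $R\in\N$ and $a\in\,]0,1]$ with $\supp u\subset[-R,R]^d$ and $u\ge\frac12$ on the ball $B(0,a)$. Points of $\Z^d$ are called sites. For a site $x$ and an integer $L\ge0$ we put
\[
\Lambda_L(x)=x+[-L-\tfrac12,L+\tfrac12[^d,\qquad \Lambda_L=\Lambda_L(0),\qquad \|f\|_B=\|\chi_Bf\|.
\]
Given such a box $\Lambda$, let $V_\Lambda$ be the potential generated by the periodic extension of $X\cap\Lambda$, and let $H_\Lambda=-\Delta+V_\Lambda$ act on $\Lambda$ regarded as a torus. Eigenvalues are counted with multiplicity.

We recall two facts about $H=-\Delta+V$, with $V\ge0$ locally bounded, on $\R^d$ or on such a torus. First, $\chi_{[0,E]}(H)\le e^Ee^{-H}$, and the kernel of $e^{-H}$ is dominated by the free heat kernel. Hence
\begin{equation}\label{trace}
\tr\big(g\,\chi_{[0,E]}(H)\,g\big)\le C_d\,e^E\|g\|^2\qquad\text{for real }g\in\mathrm L^2\cap\mathrm L^\infty.
\end{equation}
Second, if $f\in\mathrm H^2_{\rm loc}$ and $\vphi$ is real, Lipschitz and compactly supported, integration by parts gives
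\begin{equation}\label{IMS}
\int|\nabla(\vphi f)|^2+(V-E)|\vphi f|^2=\|f\nabla\vphi\|^2+\operatorname{Re}\scal{\vphi^2f,(H-E)f}.
\end{equation}
In particular $\nabla f$ is bounded locally in $\mathrm L^2$ by $f$ and $(H-E)f$ on a slightly larger set, with a constant independent of $V$. We will also use \eqref{IMS} with the Agmon-type weight attached to a box $\Lambda$ and numbers $s,\mu>0$:
\begin{equation}\label{weight}
\vphi(x)=\beta\big(e^{\mu(s-\dist_\infty(x,\Lambda))}-1\big)_+,\qquad \beta=(e^{\mu s}-1)^{-1}.
\end{equation}
It equals $1$ on $\Lambda$, vanishes at distance $\ge s$ from $\Lambda$, and satisfies $0\le\vphi\le1$ and $|\nabla\vphi|^2\le2\mu^2(\vphi^2+\beta^2)$.

\begin{definition}
A site $x$ is \emph{$(E,m,L)$-good} for $H=-\Delta+V$ if, for all $f\in\mathrm H^2_{\rm loc}(\R^d)$,
\begin{equation}\label{good}
\|\chi_xf\|\le e^{-mL}\max_{y\in\Z^d\cap\Lambda_L(x)}\|\chi_yf\|+e^L\|(H-E)f\|_{\Lambda_L(x)} .
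\end{equation}
Otherwise it is \emph{bad}. Given $\vrho$ and $E_0$, for $L\ge2R$ and $|x-y|_\infty>3L$ we set
\[
q(m,L)=\P\{\text{for some $E\in[0,E_0]$, both $x$ and $y$ are $(E,m,L)$-bad for $H_X$}\}.
\]
\end{definition}

Goodness of $x$ depends only on $X\cap\Lambda_{L+R}(x)$, so $q(m,L)$ does not depend on $x,y$. It is nondecreasing in $m$. The event is measurable, since it suffices to test rational $E$ and countably many $f$.

\section{The initial estimate}\label{init}

Let $\alpha=(2d+4)(d+5)+5$. The induction will start from an integer $\ell_0$ and a rate $m_0$ such that
\begin{equation}\label{start}
2\ell_0^{-1/2}\le m_0\le1\qquad\text{and}\qquad q(m_0,\ell)\le\ell^{-3d\alpha}\quad\text{for }\ell_0\le\ell<\ell_0^\alpha .
\end{equation}

\begin{lemma}\label{leminit}
{\rm(i)} Given $\vrho$, \eqref{start} holds for all large $\ell_0$, with $E_0=\ell_0^{-1}$ and $m_0=2\ell_0^{-1/2}$.

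{\rm(ii)} Given $E_0$, \eqref{start} holds for all large $\vrho$, with $\ell_0=\lceil\vrho\rceil$ and $m_0=1$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{gap}
\int|\nabla g|^2+V_X|g|^2\ge(E_0+12m_0^2)\|g\|^2\qquad\text{for all }g\in\mathrm H^1_0(\Lambda_\ell).
\end{equation}
Use \eqref{IMS} and \eqref{weight} with $\Lambda=\Lambda_0$, $s=\ell$ and $\mu=2m_0$. For $E\le E_0$ and $J=\|(H_X-E)f\|_{\Lambda_\ell}$ we get $\mu^2\|\vphi f\|^2\le2\mu^2\beta^2\|f\|^2_{\Lambda_\ell}+J\|\vphi f\|$. Therefore
\[
\|\chi_0f\|\le\sqrt2\,\beta\|f\|_{\Lambda_\ell}+\mu^{-2}J.
\]
Here $\beta\le2e^{-2m_0\ell}$, $m_0\ell\ge2\sqrt\ell$ and $\mu^{-2}\le\ell$. So for large $\ell_0$ the site $0$ is $(E,m_0,\ell)$-good for all $E\in[0,E_0]$. It remains to show that \eqref{gap} fails with probability at most $\ell_0^{-3d\alpha^2}$.

(i) Cover $\Lambda_\ell$ by disjoint cubes $Q$ of side $K=(\log\ell_0)^2$. Outside an event of probability $C\ell_0^{d\alpha}e^{-\vrho(K-2)^d}$, each $Q$ contains a ball $B=B(\zeta,a)$ with $\zeta\in X$. If $g_Q$ is the mean of $g$ on $Q$, the Poincar\'e inequality then gives
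\[
\|g\|_Q\le CK^{d/2}\big(\|g-g_Q\|_Q+\|g\|_B\big)\le CK^{d/2+1}\big(\|\nabla g\|_Q+\|V_X^{1/2}g\|_Q\big).
\]
Squaring and summing over $Q$ yields \eqref{gap} for large $\ell_0$, because $E_0+12m_0^2=49/\ell_0$.

(ii) Cover $\Lambda_\ell$ by cubes of diameter $a/2$. Outside an event of probability $C\ell_0^{d\alpha}e^{-c\vrho}$, each contains at least $2(E_0+12)$ points of $X$, and then $V_X\ge E_0+12$ on $\Lambda_\ell$.
\end{proof}

\section{The Wegner estimate}\label{secwegner}

Fix $\gamma>0$ and an integer $k\ge1$, and put $M=20dk$. In this section and the next, the constants $c,C$ and the meaning of ``large'' depend only on $d,u,\gamma,k$.

Write $X=X'\cup X''$, with $X',X''$ independent Poisson processes of density $\vrho/2$. A \emph{cell} is a box $\Lambda_R(z)$ with $z\in(2R+1)\Z^d$. We call it \emph{dense} if $X''$ has at least $k$ points in the central unit cube $\Lambda_0(z)$, and
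\[
V_{X'\cap\Lambda_R(z)}\ge M+\gamma^2+1\quad\text{on }\Lambda_R(z).
\]
These events are independent for distinct cells. We assume that
\begin{equation}\label{dense}
k\,\P\{\text{a given cell is dense}\}\ge8\big(4(2R+1)\gamma\big)^d .
\end{equation}
A cell is dense as soon as each cube of a fixed fine subdivision contains enough points of $X'$ and of $X''$. Thus its probability of being dense is positive, is nonincreasing in $\gamma$, and tends to $1$ as $\vrho\to\infty$. Consequently \eqref{dense} can be arranged in two ways:
\begin{itemize}
\item[(i)] given $\vrho$, by taking $k=1$ and $\gamma$ small;
\item[(ii)] given $\gamma$, by fixing $k\ge16(4(2R+1)\gamma)^d$ and taking any sufficiently large $\vrho$.
\end{itemize}

Throughout this section $r$ is a large integer, $\Lambda$ is the torus $\Lambda_L$ with $L\ge r^2$ and $|\Lambda|\le e^{\sqrt r}$, functions are real, $E\in[0,\gamma^2]$, and
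\begin{equation}\label{param}
\eta=e^{-\sqrt r},\qquad\kappa=e^{-r^4},\qquad\delta=\kappa^{12},\qquad\eps=e^{-r^{d+5}}.
\end{equation}
We consider operators $H=-\Delta+V$ on $\Lambda$ such that
\begin{equation}\label{tame}
0\le V\le r\qquad\text{and}\qquad\tr\chi_{]E-\eta,E+\eta[}(H)\le\sqrt r .
\end{equation}

\begin{proposition}\label{wegner}
If \eqref{dense} holds, then
\[
\P\{H_\Lambda\text{ satisfies \eqref{tame} and }\dist(E,\sigma(H_\Lambda))\le\eps\}\le e^{-\sqrt r}.
\]
\end{proposition}

The proof uses two deterministic lemmas. The first is a crude form of unique continuation.

\begin{lemma}\label{ucp}
Let $0\le V\le r$, and let $\psi$ be a normalized eigenfunction of $H$ with eigenvalue at most $\gamma^2+1$ and $\|\chi_0\psi\|\ge e^{-r}$. Then $\|\psi\|^2_{B(y,a)}\ge\kappa$ for every $y\in\Lambda_r$.
\end{lemma}

\begin{proof}
Let $\tau\in\N+\frac12$, $\tau\ge2$, and $s=\tau+\frac d2$. For $f\in\mathrm H^2$ with compact support in $\R^d\setminus\{0\}$,
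\begin{equation}\label{carleman}
\tfrac\tau4\,\big\||x|^{-s}f\big\|\le\big\||x|^{2-s}\Delta f\big\| .
\end{equation}
To see this write $f(e^t\omega)=e^{\tau t}g(t,\omega)$ with $|\omega|=1$, so that $\||x|^{-s}f\|$ is the norm of $g$ in $\mathrm L^2(dt\,d\omega)$. Expand $g$ in spherical harmonics of degree $j$ (even and odd parts if $d=1$), and take the Fourier transform in $t$. Then $|x|^2\Delta$ becomes multiplication by $(\tau+i\xi-j)(\tau+i\xi+j+d-2)$, whose modulus is at least $\frac12(\tau-1)\ge\frac\tau4$.

Move the origin to $y$ and put $A=2dr$. Then $\|\psi\|_{B(0,A)}\ge e^{-r}$, and $B(0,5A)$ embeds in the torus. Take a smooth cutoff $\theta$, equal to $1$ for $a/2\le|x|\le3A$ and supported in $a/4\le|x|\le4A$, with first and second derivatives bounded by $C$. Apply \eqref{carleman} to $\theta\psi$ with $\tau=64A^2r+\frac92$. Since $|\Delta\psi|\le r|\psi|$, the term $\theta\Delta\psi$ is absorbed by the left side. Bounding $\nabla\psi$ by \eqref{IMS}, we obtain
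\begin{align*}
A^{-s}\big(e^{-r}-\|\psi\|_{B(0,a)}\big)&\le\big\||x|^{-s}\theta\psi\big\|\le\big\||x|^{2-s}[\Delta,\theta]\psi\big\|\\
&\le CA^2\big((4/a)^s\|\psi\|_{B(0,a)}+(3A)^{-s}\big).
\end{align*}
As $CA^23^{-s}\le\frac12e^{-r}$, it follows that $\|\psi\|_{B(0,a)}\ge e^{-Cr^3\log r}$.
\end{proof}

The second lemma says that, after finitely many linear conditions are imposed, $H-E$ responds to a source in $\Lambda_r$ like a positive operator. Put
\[
\en v^2=\int_{\Lambda_r}|\nabla v|^2+Vv^2 .
\]

\begin{lemma}\label{coercive}
If $H$ satisfies \eqref{tame}, there is an orthogonal projection $\Pi$ of rank at most $2(4\gamma r)^d$ with the following property. Let $(H-E)w=f+h$, where $f,h\in\mathrm L^2(\Lambda)$ and $|\scal{f,v}|\le b\,\en v$ for all $v\in\mathrm H^1(\Lambda)$. Then
\begin{align}
\|w\|&\le C\eta^{-1}\big(b+\|h\|+\|\Pi w\|\big),\label{crude}\\
\en w&\le3b+C\big(\|h\|+\|\Pi w\|\big).\label{fine}
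\end{align}
\end{lemma}

\begin{proof}
Let $\vphi$ be the weight \eqref{weight} for the box $\Lambda_r$, with $s=r$ and $\mu=\gamma$. Let $\mathcal S$ be the span of the eigenfunctions of the Dirichlet Laplacian on $\Lambda_{2r}$ with eigenvalue at most $8\gamma^2$. Its dimension is at most $(\sqrt8\gamma(4r+1)/\pi)^d\le(4\gamma r)^d$. We let $\Pi$ project onto $\vphi\mathcal S+\operatorname{Ran}P$, where $P=\chi_{]E-\eta,E+\eta[}(H)$. The bound on the rank follows from \eqref{tame}.

Let $G$ be the inverse of $H-E$ on $\ker P$, extended by zero. Then $w=Pw+Gf+Gh$, and $|\scal{Gf,v}|\le b\|H^{1/2}Gv\|\le C\eta^{-1}b\|v\|$. This proves \eqref{crude}.

Next let $Z^2=\int|\nabla(\vphi w)|^2+V(\vphi w)^2$. Since $\vphi=1$ on $\Lambda_r$, we have $\en{\vphi^2w}=\en w\le Z$. By \eqref{IMS},
\begin{align*}
Z^2&\le3\gamma^2\|\vphi w\|^2+2\gamma^2\beta^2\|w\|^2+bZ+\|h\|\,\|\vphi w\|\\
&\le4\gamma^2\|\vphi w\|^2+2\gamma^2\beta^2\|w\|^2+bZ+C\|h\|^2 .
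\end{align*}
The component of $\vphi w$ in $\mathcal S$ has norm at most $\|\Pi w\|$, so $\|\vphi w\|^2\le\|\Pi w\|^2+Z^2/(8\gamma^2)$. Insert this and \eqref{crude}. As $\beta/\eta\to0$ when $r\to\infty$, we get $Z^2\le2bZ+b^2+C(\|h\|+\|\Pi w\|)^2$, which implies \eqref{fine}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wegner}]
Every normalized eigenfunction has $\|\chi_x\psi\|\ge e^{-r}$ at some site $x$. By translation invariance on the torus, it suffices to bound by $2e^{-cr}$ the probability of the following event:
\begin{equation}\label{event}
\begin{gathered}
\text{$H_\Lambda$ satisfies \eqref{tame}, and $H_\Lambda\psi=\lambda\psi$ for some $\lambda$ and $\psi$ with}\\
|\lambda-E|\le\eps,\qquad\|\psi\|=1,\qquad\|\chi_0\psi\|\ge e^{-r}.
\end{gathered}
\end{equation}

\emph{Step 1: the moving impurities.}
In each unit cube, realize $X''$ as a Poisson number of independent uniform points. In the central cube of each dense cell contained in $\Lambda_r$, select the first $k$ of these points. Call the selected points $y_1,\dots,y_n$. By \eqref{dense} and the Chernoff bound, outside an event of probability $e^{-cr^d}$ we have
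\begin{equation}\label{n}
4(4\gamma r)^d\le n\le Cr^d .
\end{equation}
Condition on $X'$, on the numbers of points of $X''$ in the unit cubes, and on the unselected points, and assume \eqref{n}. Then $y=(y_1,\dots,y_n)$ is uniformly distributed in a product of unit cubes, which we may take closed. Each $u_i=u(\cdot-y_i)$ vanishes outside its cell, where the potential is at least $M+\gamma^2+1$ for all values of $y$.

Call $(y,\psi)$ a \emph{resonant pair} if it satisfies \eqref{event}. Resonant pairs form a compact subset of $\R^{nd}\times\mathrm H^2(\Lambda)$, by Rellich's theorem and the eigenvalue equation. All further conditions imposed below are closed, so the sets we measure are compact.

\emph{Step 2: convex directions.}
For a resonant pair define
\[
F(z)=\int u(x-z)\psi(x)^2\,dx,\qquad B_i=\int u_i\,\big(|\nabla\psi|^2+M\psi^2\big).
\]
We have $\|\nabla\psi\|\le C$ and $\|\Delta\psi\|\le r$, so $\psi^2$ has norm at most $Cr$ in $\mathrm W^{2,1}$. Since $u\in C^1$, the derivatives of $F$ up to order three are bounded by $Cr$. By Lemma~\ref{ucp}, $\kappa\le B_i\le C$. Moreover,
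\[
\Delta F(y_i)=\int u_i\,\Delta(\psi^2)=2\int u_i\,\big(|\nabla\psi|^2+(V_\Lambda-\lambda)\psi^2\big)\ge2B_i .
\]
Hence there are coordinate directions $e_1,\dots,e_n$ of $\R^d$ such that
\begin{equation}\label{convex}
\partial_{e_i}^2F(y_i)\ge\tfrac2dB_i,\qquad i=1,\dots,n.
\end{equation}
Fix one of the $d^n$ choices of directions, and from now on consider only resonant pairs satisfying \eqref{convex}. Freeze all coordinates of $y$ except $t_i=y_i\cdot e_i$, so that $t$ ranges over a unit cube of $\R^n$. We write $H(t)=-\Delta+V(t)$ for $H_\Lambda$. We will show that the $t$ belonging to a resonant pair form a set of measure at most $(C\kappa)^n$. By Fubini's theorem the conditional probability of \eqref{event} is then at most $(Cd\kappa)^n\le e^{-r}$, as required.

\emph{Step 3: classes.}
Divide the unit cube into at most $(2\kappa^{-2})^n$ closed cubes of side at most $\kappa^2$. In each one that carries a resonant pair, choose such a pair $(t^0,\psi^0)$, and let $\Pi$ and $\en\cdot$ be those of $H(t^0)$. By \eqref{n}, the rank of $\Pi$ is at most $n/2$. So the unit ball of its range is covered by at most $(3/\delta)^{n/2}$ closed balls of radius $\delta$. A \emph{class} consists of the resonant pairs $(t,\psi)$ with $t$ in a given small cube and $\Pi\psi$ in a given ball. There are at most $(C\kappa^{-8})^n$ classes. It is therefore enough to prove:
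\begin{equation}\label{claim}
\text{the values of $t$ occurring in one class have measure at most $\kappa^{9n}$.}
\end{equation}

\emph{Step 4: two members of a class.}
Let $(t,\psi)$ and $(t',\psi')$ belong to the same class, with eigenvalues $\lambda,\lambda'$. Let $F,y_i,u_i,B_i$ refer to the first pair, and put
\[
\xi=t'-t,\quad w=\psi'-\psi,\quad D=V(t')-V(t),\quad g_i=\partial_{e_i}F(y_i),\quad b^2=\frac1{10d}\sum_i\xi_i^2B_i .
\]
The two eigenvalue equations give
\begin{equation}\label{green}
|\scal{\psi,D\psi}+\scal{w,D\psi}|=|\scal{\psi',D\psi}|=|\lambda'-\lambda|\,|\scal{\psi',\psi}|\le2\eps .
\end{equation}
Since $|\xi_i|\le\kappa^2$ and $B_i\ge\kappa$, Taylor's formula and \eqref{convex} give
\begin{equation}\label{taylor}
\scal{\psi,D\psi}=\sum_i\big(F(y_i+\xi_ie_i)-F(y_i)\big)\ge g\cdot\xi+\sum_i\xi_i^2\Big(\frac{B_i}d-Cr\kappa^2\Big)\ge g\cdot\xi+5b^2 .
\end{equation}

To estimate $\scal{w,D\psi}$, let $\bar u_i=\int_0^1u(\cdot-y_i-s\xi_ie_i)\,ds$. As $|\bar u_i-u_i|\le C\kappa^2$, we have $\int\bar u_i(|\nabla\psi|^2+M\psi^2)\le2B_i$. The sum $\sum_i\bar u_i$ is at most $k$, and vanishes outside the dense cells in $\Lambda_r$, on which $V(t^0)\ge M$. Integration by parts and the Cauchy--Schwarz inequality now give, for $v\in\mathrm H^1(\Lambda)$,
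\begin{equation}\label{source}
|\scal{v,D\psi}|=\Big|\sum_i\xi_i\int\bar u_i\,\partial_{e_i}(\psi v)\Big|
\le\sum_i|\xi_i|\Big(\frac{2B_i}M\int\bar u_i\big(|\nabla v|^2+Mv^2\big)\Big)^{1/2}\le b\,\en v ,
\end{equation}
where we used $2k/M=1/(10d)$. Furthermore, $(H(t^0)-E)w=-D\psi+h$ with
\[
h=(\lambda'-E)\psi'-(\lambda-E)\psi+(V(t^0)-V(t'))w,\qquad\|h\|\le2\eps+C\kappa^2\|w\|,
\]
and $\|\Pi w\|\le2\delta$. We apply Lemma~\ref{coercive}. Since $\kappa^2/\eta\to0$, first \eqref{crude} and then \eqref{fine} yield
\begin{equation}\label{w}
\|w\|\le C\eta^{-1}(b+\delta),\qquad\en w\le4b+C\delta .
\end{equation}
By \eqref{source}, $|\scal{w,D\psi}|\le4b^2+Cb\delta$. Thus \eqref{green} and \eqref{taylor} imply $b^2\le2\eps+|g\cdot\xi|+Cb\delta$. Since $c\kappa|\xi|^2\le b^2\le C|\xi|^2$, we conclude that
\begin{equation}\label{key}
c\kappa|\xi|^2\le2\eps+(|g|+C\delta)|\xi| .
\end{equation}

\emph{Step 5: proof of \eqref{claim}.}
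Suppose first that some member $(t,\psi)$ of the class has $|g_i|\le\delta/\kappa$ for all $i$. By \eqref{key}, and since $\eps\le\delta^2$, every member $(t',\psi')$ satisfies $|t'-t|\le C\sqrt n\,\delta\kappa^{-2}\le\frac12\kappa^9$. This gives \eqref{claim}.

Otherwise the values of $t$ lie in $\bigcup_i\mathcal C_i$, where $\mathcal C_i$ comes from the members with $|g_i|\ge\delta/\kappa$. Let $t,t'\in\mathcal C_i$ differ only in the $i$th coordinate, with $|\xi|\le\delta$. Then $b\le C\delta$ and $\|D\|_\infty\le C|\xi|$, so Taylor's formula, \eqref{green} and \eqref{w} give
\[
\frac\delta\kappa|\xi|\le|\scal{\psi,D\psi}|+Cr|\xi|^2\le2\eps+C\frac\delta\eta|\xi| .
\]
Hence $|\xi|\le\eps/\delta$. A unit segment in the $i$th direction is covered by at most $2/\delta$ segments of length $\delta$, so it meets $\mathcal C_i$ in measure at most $2\eps/\delta^2$. By Fubini's theorem $|\bigcup_i\mathcal C_i|\le2n\eps/\delta^2$. This is less than $\kappa^{9n}$, by \eqref{param} and $n\le Cr^d$.
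\end{proof}

\section{The multiscale analysis}\label{secmsa}

\begin{proposition}\label{msa}
Assume \eqref{dense} and $E_0\le\gamma^2/2$. Suppose \eqref{start} holds with $\ell_0\ge\vrho$, and that $\ell_0$ is large in terms of $d,u,\gamma,k$. Then $q(m_0/2,L)\le L^{-3d\alpha}$ for all $L\ge\ell_0$.
\end{proposition}

\begin{proof}
We show that for $\ell\ge\ell_0$, $\ell^\alpha\le L<(\ell+1)^\alpha$ and $\ell^{-1/2}\le m\le1$,
\begin{equation}\label{step}
q(m,\ell)\le\ell^{-3d\alpha}\quad\Longrightarrow\quad q(m',L)\le e^{-\ell}\le L^{-3d\alpha},\qquad m'=(1-9/\ell)m .
\end{equation}
This suffices. Indeed, iterating $L\mapsto\lfloor L^{1/\alpha}\rfloor$ brings any $L\ge\ell_0$ into $[\ell_0,\ell_0^\alpha[$, and the product of the factors $1-9/\ell$ met on the way is at least $1-9\sum_{j\ge0}\ell_0^{-\alpha^j}\ge\frac12$.

Take $r=\ell^{2d+4}$ in \eqref{param}, so that $\sqrt r=\ell^{d+2}$ and $\eps=\exp(-\ell^{\alpha-5})$. Call the torus $\Lambda=\Lambda_L(x)$ \emph{regular} if $V_\Lambda\le r$ and there is no $E\in[0,E_0]$ for which it contains $2\ell$ sites that are $(E,m,\ell)$-bad for $-\Delta+V_\Lambda$ and have mutual distances greater than $3\ell$. Distances here are sup-distances on the torus.

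Group such sites into $\ell$ pairs. The pairs depend on disjoint parts of $X\cap\Lambda$, so the second requirement fails with probability at most $(|\Lambda|^2q(m,\ell))^\ell\le e^{-2\ell}$. On each unit cube, $V_\Lambda$ is bounded by a Poisson variable of mean $(2R+1)^d\vrho\le C\ell$. So the first requirement fails with probability at most $|\Lambda|e^{C\ell-r}\le e^{-2\ell}$.

Let $\Lambda=\Lambda_L(x)$ be regular and $E\in[0,E_0]$. All bad sites lie within distance $3\ell$ of fewer than $2\ell$ sites. We claim that
\begin{itemize}
\item[(a)] $H_\Lambda$ has at most $\sqrt r$ eigenvalues in $[E-2\eta,E+2\eta]$;
\item[(b)] if $\dist(E,\sigma(H_\Lambda))\ge\eps/2$, then $x$ is $(E,m',L)$-good for $H_X$.
\end{itemize}

To prove (a), let $B$ be the union of the unit cubes at the bad sites. By \eqref{good}, a normalized eigenfunction $\psi$ with eigenvalue in this interval has $\|\psi\|^2_{\Lambda\setminus B}\le|\Lambda|(e^{-m\ell}+2\eta e^\ell)^2\le\frac12$. By \eqref{trace}, the number of these eigenvalues is at most
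\[
2\tr\big(\chi_B\chi_{[0,\gamma^2]}(H_\Lambda)\chi_B\big)\le C|B|\le C\ell^{d+1}\le\sqrt r .
\]

To prove (b), take $x=0$ and $f\in\mathrm H^2_{\rm loc}$, and put
\[
A(s)=\max_{y\in\Z^d\cap\Lambda_s}\|\chi_yf\|,\qquad J=\|(H_X-E)f\|_\Lambda,\qquad K=\lfloor L/\ell^3\rfloor,\qquad W=\ell K .
\]
Consider the shells $s<|y|_\infty\le s+W$, for $s=0,W,\dots,(\ell^2-2)W$. In their $(\ell+1)$-neighborhoods $V_\Lambda=V_X$. At most $4\ell$ of them contain bad sites, so at least $\ell^2-5\ell$ contain none. In such a shell we iterate \eqref{good}, moving each time to a maximizing site, for as long as we remain in $s<|y|_\infty\le s+W-\ell$. For $y$ in this region we obtain
\begin{equation}\label{walk}
\|\chi_yf\|\le e^{-m(|y|_\infty-s)}A(s)+e^{-m(s+W-\ell-|y|_\infty)}A(s+W)+2e^\ell J .
\end{equation}
Let $\theta$ be a smooth cutoff, equal to $1$ on $\Lambda_{s+K+1}$ and supported in $\Lambda_{s+K+2}$, with first and second derivatives bounded by $C$. Using the hypothesis of (b), and \eqref{IMS} for the commutator, we get
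\[
A(s)\le\|\theta f\|\le\frac2\eps\|(H_\Lambda-E)\theta f\|\le\frac{CL^d}\eps\Big(J+\max_{s+K<|y|_\infty\le s+K+3}\|\chi_yf\|\Big).
\]
Since $mK\ge\ell^{\alpha-4}$, we have $CL^d/\eps\le\frac12e^{mK}$. Insert \eqref{walk} and absorb the resulting term $\frac12A(s)$:
\[
A(s)\le e^{-m(W-3K)}A(s+W)+3e^{K+\ell}J .
\]
Across the other shells we use $A(s)\le A(s+W)$. As $(W-3K)(\ell^2-5\ell)\ge(1-9/\ell)L$ and $3\ell^2e^{K+\ell}\le e^L$, we arrive at $A(0)\le e^{-m'L}A(L)+e^LJ$. This is (b).

Finally let $|x-y|_\infty>3L$. Suppose that $\Lambda=\Lambda_L(x)$ and $\Lambda'=\Lambda_L(y)$ are regular, and that $x$ and $y$ are $(E,m',L)$-bad for some $E\in[0,E_0]$. By (b), both $H_\Lambda$ and $H_{\Lambda'}$ have an eigenvalue within $\eps/2$ of $E$. Let $\lambda\in[0,\gamma^2]$ be such an eigenvalue of $H_\Lambda$. By (a), the event of Proposition~\ref{wegner} occurs for $H_{\Lambda'}$ at the energy $\lambda$. Now $H_\Lambda$ is independent of $H_{\Lambda'}$, and by \eqref{trace} it has at most $C|\Lambda|$ eigenvalues in $[0,\gamma^2]$. Conditioning on $X\cap\Lambda$, we get
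\[
q(m',L)\le4e^{-2\ell}+C|\Lambda|e^{-\sqrt r}\le e^{-\ell},
\]
which proves \eqref{step}.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{end}

For Theorem~\ref{thm1}, take $k=1$ and $\gamma$ so small that \eqref{dense} holds. Then use Lemma~\ref{leminit}(i) with $\ell_0$ large and $E_0=\ell_0^{-1}$. For Theorem~\ref{thm2}, take $\gamma^2=2E_0$, fix $k$ so that \eqref{dense} holds for all large $\vrho$, and use Lemma~\ref{leminit}(ii). In both cases Proposition~\ref{msa} applies.

There are at most $CL^{2d}$ pairs of sites with $|y|_\infty\le L$ and $3L<|x-y|_\infty\le3L+3$. By the Borel--Cantelli lemma there is almost surely an integer $L_X$ with the following property: for all $L\ge L_X$, all such pairs and all $E\in[0,E_0]$, at least one of $x,y$ is $(E,m_0/2,L)$-good. Fix such a locally finite $X$.

Let $\psi,\phi$ be distributional solutions of $(H_X-E)f=0$, with $E\in[0,E_0]$ and $\|T^{-1}\psi\|=\|T^{-1}\phi\|=1$. They belong to $\mathrm H^2_{\rm loc}$, and $\|\chi_z\psi\|,\|\chi_z\phi\|\le C\scal z^\nu$ for all $z$. If $|x-y|_\infty>3\max(L_X,|y|_\infty)$, take $L=\lceil|x-y|_\infty/3\rceil-1$ and apply \eqref{good} at whichever of $x,y$ is good. This gives
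\[
\|\chi_x\psi\|\,\|\chi_y\phi\|\le CL^{2\nu}e^{-m_0L/2}\le C'e^{-m_0|x-y|_\infty/8}.
\]
For the remaining pairs the bound $C\scal x^\nu\scal y^\nu$ is at most $C_Xe^{|y|}e^{-m_0|x-y|_\infty/8}$, because $m_0\le1$. Hence \eqref{SUDEC} holds with $m=m_0/(8\sqrt d)$. It holds for all such solutions, whether or not they are square integrable, and for every choice of $\nu$.

Taking $\psi=\phi$ and fixing $y$ with $\chi_y\phi\ne0$, we see that every polynomially bounded solution with $E\in[0,E_0]$ satisfies \eqref{expdecay}, as does every eigenfunction. Since $H_X$ is essentially self-adjoint on $C_c^\infty$, a nonzero solution of this kind is an eigenfunction. We now use the generalized eigenfunction expansion \cite[Section~C.5]{Si}: if $V\ge0$ is locally bounded and $H=-\Delta+V$, there is a Borel set $N$ with $\chi_N(H)=0$ such that $Hf=Ef$ has a nonzero polynomially bounded solution for every $E\notin N$. So every $E\in[0,E_0]\setminus N$ is an eigenvalue of $H_X$. There are only countably many eigenvalues, and therefore the spectrum in $[0,E_0]$ is pure point.

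For an eigenvalue $E\in[0,E_0]$, let $P_E$ be the eigenprojection and $\mu_E=\|T^{-1}P_E\|_2^2$. By \eqref{trace} with $g=\scal x^{-\nu}$, we have $\sum_E\mu_E<\infty$. Square \eqref{SUDEC} and sum over $\psi$ and $\phi$ in an orthonormal basis of $\operatorname{Ran}P_E$. We obtain
\[
\|\chi_xP_E\|_2\,\|\chi_yP_E\|_2\le C_X\,\mu_E\,e^{|y|}e^{-m|x-y|}.
\]
Choosing $y$ with $\chi_yP_E\ne0$ shows that $\tr P_E=\sum_x\|\chi_xP_E\|_2^2$ is finite. Choosing $y=0$ shows that, uniformly in $t$,
\[
\|\chi_xe^{-itH_X}\chi_{[0,E_0]}(H_X)\chi_0\|_2\le\sum_E\|\chi_xP_E\|_2\,\|\chi_0P_E\|_2\le C_X'e^{-m|x|},
\]
and \eqref{dynloc} follows. \qed

\end{document}
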